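\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\NN{\mathbb{N}}
\def\PD{\mathbb{P}}
\def\CPD{\overline{\mathbb{P}}}
\def\HM{\mathcal{H}}
\def\INT{\textnormal{int}\,}
\def\DIST{\textnormal{dist}}
\def\DIAM{\textnormal{diam}\,}
\def\VOL{\textnormal{vol}}
\def\RE{\textnormal{Re}\,}
\def\IM{\textnormal{Im}\,}

\newtheoremstyle{remarkstyle}{}{}{}{}{\bf}{.}{ }{}

\newtheorem{THE}{Theorem}[section]
\newtheorem{LEM}[THE]{Lemma}
\newtheorem{OBS}[THE]{Observation}

\theoremstyle{remarkstyle}
\newtheorem{RM}[THE]{Remark}
\newtheorem*{DEF}{Definition}
\newtheorem*{AS}{Assumption}

\begin{document}

\title[Hulls of sets of finite length]{Polynomial hulls of sets of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

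\keywords{Polynomial hull, rational hull, Cantor set, Hausdorff measure, analytic structure}
\subjclass[2010]{Primary: 32E20; Secondary: 28A78, 46J10}

\begin{abstract}
We prove that for every $N\geq 2$ there is a Cantor set of finite length in $\CC^N$ whose polynomial hull contains a ball.
Sets of zero length are polynomially convex, so this is the sharp answer to the question, going back to Rudin and Vitushkin, of how small a set can be if its hull has interior points.
For $N\geq 3$ we obtain the analogous result for rational hulls, with area in place of length.
We also construct a compact set of finite length in $\CC^2$ which is not polynomially convex, although its hull contains no analytic disc.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact subset of $\CC^N$ and let
$$\widehat{X}:=\lbrace z\in\CC^N:|p(z)|\leq\max_X|p|\text{ for every polynomial }p\rbrace$$
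be its polynomial hull.
By the length of $X$ we mean its one-dimensional Hausdorff measure.
If the length is zero, then $\widehat{X}=X$ (see \cite[Theorem 1.6.2]{stout}).
If $X$ lies in a \emph{connected} compact set of finite length, then $\widehat{X}\setminus X$ is empty or is a one-dimensional analytic set, and it is empty when $X$ is totally disconnected.
This theorem of Alexander \cite{alexander71} extends the work of Wermer \cite{wermer58} and Stolzenberg \cite{stolzenberg66} on curves.
Dinh \cite{dinh} obtained analyticity also for rectifiable sets of finite length whose tangent cone is a line at almost every point.
Some assumption of this kind is needed, since Alexander \cite{alexander86} found a disconnected set of finite length for which $\widehat{X}\setminus X$ is not analytic.
His example is, however, still assembled from countably many analytic curves.
To the best of our knowledge, three basic questions about a general compact set $X$ of finite length have remained open.
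Can $\widehat{X}$ have interior points?
Must $X$ be polynomially convex if it is totally disconnected?
Must $\widehat{X}$ contain an analytic disc if it differs from $X$?

The first two questions form the borderline case of an older problem.
Rudin \cite{rudin} showed that a Cantor set need not be polynomially convex.
Answering his question, Vitushkin \cite{vitushkin} constructed a Cantor set in $\CC^2$ whose hull has interior points, which raised the problem of how small such a set can be in the metric sense.
The strongest result known to us is due to J\"oricke \cite{joricke}, who gave examples of Hausdorff dimension one in every $\CC^N$.
In Theorem \ref{th_cantor} we reach finite length, which is the least possible size: every neighbourhood of a compact set $K\subset\CC^N$, $N\geq 2$, contains a Cantor set $X$ of finite length with $K\subset\INT\widehat{X}$.
For $N\geq 3$ the same proof gives Cantor sets of finite area whose rational hulls have interior points.
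This is sharp as well.

The third question is treated in Section \ref{sect_no_discs}.
Hulls without analytic discs were discovered by Stolzenberg \cite{stolzenberg63}, and they are now known to occur for topologically small sets, such as Cantor sets \cite{izzolevenberg} and arcs \cite{izzo}.
Theorem \ref{th_no_discs} shows that they occur for sets of finite length in $\CC^2$.
Thus finite length alone neither bounds the dimension of the hull nor provides any analytic structure in it.

The curves we use also appear in Zaj\k{a}c's paper \cite{zajac} on the Hadamard product.
He decides a continuation problem for a Runge domain $D\subset\CC^2$ by restricting it to the hyperbolas
$$I_z(\zeta)=(z_1(1+\zeta),z_2(1+\zeta^{-1})).$$
All that matters is whether $I_z^{-1}(D)$ keeps containing a loop which separates $0$ and $\infty$, because a contour integral over such a loop can be followed as $z$ varies.
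We use the fact that, for a hyperbola close to its asymptotes, a separating loop fits into a very small polydisc.
Following a contour integral over such loops, we show that polydiscs with a small sum of radii suffice to enlarge the hull of finitely many circles to a set with interior.
The polydiscs are then replaced by copies of the whole configuration.

Several other ingredients have predecessors.
Repeated replacement of a set by smaller pieces with a larger hull is the usual way to build such Cantor sets, and thin neighbourhoods of circles serve this purpose in \cite{joricke}.
The idea of letting many analytic curves share a boundary circle, at the price of small holes accumulating on it, comes from \cite{alexander86}.
In Section \ref{sect_no_discs} we combine it with a variant of Wolff's series \cite{wolff} and with Wermer's sums of square roots \cite{wermer82}.

\section{Preliminaries}\label{sect_preliminaries}

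We write $\DD$ for the unit disc and we let $\NN$ contain $0$.
For a vector $z$ the symbol $|z|$ stands for the maximum norm.
The open and closed polydiscs in $\CC^N$ with center $z$ and radius $r$ are $\PD_N(z,r)$ and $\CPD_N(z,r)$.
The supremum of $|f|$ on a set $A$ is $\|f\|_A$, and $\VOL$ is the Lebesgue measure in $\CC^N$.
For $Y\subset\CC^2$ and $z\in\CC$ we put $Y_z:=\lbrace w\in\CC:(z,w)\in Y\rbrace$.
A \emph{Cantor set} is a non-empty, compact, totally disconnected set without isolated points.
An \emph{analytic disc} is the image of a non-constant holomorphic map defined on $\DD$.

\subsection{Polynomial and rational hulls}

In order to treat both hulls at once, for a compact set $K\subset\CC^N$ we write $h_1(K):=\widehat{K}$ and we denote by $h_2(K)$ the rational hull of $K$.
Thus $z\in h_2(K)$ if and only if every polynomial without zeros on $K$ is non-zero at $z$.
The following properties, where $d\in\lbrace 1,2\rbrace$ and all sets are compact, come directly from the definitions.
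\begin{enumerate}
\item[(H1)] $K\subset h_2(K)\subset h_1(K)$, and $L\subset h_d(K)$ implies $h_d(L)\subset h_d(K)$.
\item[(H2)] $h_d(a+rK)=a+rh_d(K)$ for $a\in\CC^N$ and $r>0$.
\item[(H3)] If $K_0\supset K_1\supset\ldots$, then $h_d(\bigcap_l K_l)=\bigcap_l h_d(K_l)$.
\end{enumerate}
Two more facts are needed in Section \ref{sect_no_discs}.
\begin{enumerate}
\item[(H4)] If $L\subset\widehat{K}\setminus K$ is compact and $f$ is holomorphic near $L$, then $\|f\|_L$ is attained on the boundary of $L$ relative to $\widehat{K}$.
\item[(H5)] Let $K\subset A\times\CC$, where $A\subset\CC$ is compact, and let $z\in A$. Assume that some uniform limit $f$ of polynomials on $A$ peaks at $z$, that is, $f(z)=1$ and $|f|<1$ on $A\setminus\lbrace z\rbrace$. Then $(\widehat{K})_z$ is the polynomial hull of $K_z$.
\end{enumerate}
The first one is Rossi's local maximum principle (see \cite{rossi} or \cite[Section 2.1]{stout}).
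The second is obtained by multiplying polynomials in the second variable by high powers of $f$.

\subsection{Hausdorff measures}

For $A\subset\CC^N$ let $\HM^d_\delta(A)$ be the infimum of the sums $\sum_i(\DIAM V_i)^d$ over all countable covers of $A$ by open sets $V_i$ of Euclidean diameter less than $\delta$.
Put $\HM^d(A):=\sup_{\delta>0}\HM^d_\delta(A)$.
We call $\HM^1$ the length and $\HM^2$ the area.
Compact sets with $\HM^d(K)=0$ satisfy $h_d(K)=K$ for $d=1,2$ (see \cite[Section 1.6]{stout}).
Since the covers are open, we have the following.

\begin{OBS}\label{obs_neighbourhood}
If $K$ is compact, $\HM^d(K)<c$ and $\delta>0$, then $\HM^d_\delta(\overline{U})<c$ for every sufficiently small neighbourhood $U$ of $K$.
\end{OBS}

\section{Construction of Cantor sets whose hulls have interior points}\label{sect_cantor}

This section leads to Theorem \ref{th_cantor}.
We first build one set of finite measure whose hull contains a polydisc.
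Then we use small copies of it to disconnect an arbitrary set of finite measure without decreasing its hull.

\begin{AS}
In the whole section $d\in\lbrace 1,2\rbrace$ and $N\geq d+1$.
In particular, $d<2N-2$.
\end{AS}

In the first lemma points of $\CC^N$ are written as $(u,v)\in\CC\times\CC^{N-1}$.

\begin{LEM}\label{lem_hyperbola}
Let $\epsilon>0$ and $0<\eta\leq\frac12$.
If a polynomial $q$ has no zeros on
$$\lbrace |u|\leq 64,\ |v|\leq\epsilon/16\rbrace\cup\lbrace |u-1|\leq\eta,\ |v|\leq 2\epsilon/\eta\rbrace,$$
then it has no zeros on $\lbrace |u|\leq\frac12,\ |v|\leq\epsilon\rbrace$.
\end{LEM}

\begin{proof}
Take a point $(u_0,v_0)$ of the last set and put $c:=(u_0-1)v_0$, so that $|c|\leq 2\epsilon$.
For $t\in[0,1]$ consider the map
$$I_t(\zeta):=(1+\zeta,\,tc\,\zeta^{-1})\quad\text{on}\quad G:=\lbrace\zeta\in\CC:|1+\zeta|\leq 64,\ |\zeta|\geq\eta\rbrace.$$
The boundary of $G$ consists of two circles separating $0$ and $\infty$.
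On the outer one $|\zeta|\geq 63$, so $I_t$ sends it into the first set from the assumption.
The inner one is sent into the second set.
Therefore the integral
$$\frac{1}{2\pi i}\int_{\partial G}\frac{(q\circ I_t)'(\zeta)}{(q\circ I_t)(\zeta)}\,d\zeta,$$
which counts the zeros of $q\circ I_t$ in $G$, is continuous in $t$ and hence constant.
It vanishes for $t=0$, because $I_0(G)$ lies in the first set.
Since $u_0-1\in G$ and $I_1(u_0-1)=(u_0,v_0)$, we get $q(u_0,v_0)\neq 0$.
\end{proof}

\noindent
For $N=2$ and $tc\neq 0$ the curves $I_t$ are, up to a translation and a linear change of parameter, the hyperbolas of \cite{zajac}.

\begin{DEF}
Fix an integer $m\geq 4$ so large that
\begin{equation}\label{eq_m}
960\,m^{N-1}2^{-m/2}\leq\tfrac12,
\end{equation}
and define $F:\CC^N\to\CC^{N-1}$ by
$$F(z):=(z_2^m-z_1^m,\ldots,z_N^m-z_1^m).$$
The zero set of $F$ is the union of the $m^{N-1}$ complex lines spanned by the vectors $(1,\omega_2,\ldots,\omega_N)$ with $\omega_j^m=1$.
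Put
$$G_1:=\lbrace F=0,\ |z_1|=4\rbrace,\quad G_2:=\lbrace F=0,\ |z_1|\leq 4\rbrace.$$
Then $G_2$ is a finite union of flat discs and $G_1$ is the union of their boundary circles.
Hence $\HM^d(G_d)<\infty$ and $G_2\subset h_d(G_d)$.
\end{DEF}

\begin{LEM}\label{lem_configuration}
There exist points $a_j\in G_2$ and numbers $r_j>0$, $j\in\NN$, such that $\sum_j r_j\leq\frac12$, $\DIST(a_j,G_1)\to 0$ and
$$\CPD_N(0,1)\subset h_2\Bigl(G_2\cup\bigcup_{j\in\NN}\CPD_N(a_j,r_j)\Bigr).$$
\end{LEM}

\noindent
The first two conditions ensure that the set in parentheses is compact.

\begin{proof}
For $k\in\NN$ put
$$s_k:=2^{2-2^{-k}},\quad\rho_k:=\sqrt{s_ks_{k+1}},\quad M_k:=24\cdot 2^k,$$
$$\epsilon_k:=2\cdot 16^{-k},\quad\eta_k:=2^{-m/2}4^{-k}.$$
The numbers $s_k$ increase from $2$ to $4$ and $(s_{k+1}/\rho_k)^{M_k}=(\rho_k/s_k)^{M_k}=64$.
Define $\Phi_k(z):=((z_1/\rho_k)^{M_k},F(z))$ and
$$T_k:=\lbrace |z_1|\leq s_k,\ |F(z)|\leq\epsilon_k\rbrace,\quad
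L_k:=\Phi_k^{-1}\bigl(\lbrace |u-1|\leq\eta_k,\ |v|\leq 2\epsilon_k/\eta_k\rbrace\bigr).$$

We claim that
\begin{equation}\label{eq_descent}
T_k\subset h_2(T_{k+1}\cup L_k).
\end{equation}
For each polynomial $p$ there is a polynomial $q$ with $q^{-1}(0)=\Phi_k(p^{-1}(0))$.
Indeed, $\Phi_k$ is a composition of polynomial automorphisms and of maps raising one coordinate to a power, and for the map $(z_1,z')\mapsto(z_1^M,z')$ one defines $q$ by $q(z_1^M,z')=\prod_{\lambda^M=1}p(\lambda z_1,z')$.
Now observe that
$$T_{k+1}=\Phi_k^{-1}\bigl(\lbrace |u|\leq 64,\ |v|\leq\epsilon_k/16\rbrace\bigr),\quad
\Phi_k(T_k)\subset\lbrace |u|\leq\tfrac{1}{64},\ |v|\leq\epsilon_k\rbrace.$$
If $p$ has no zeros on $T_{k+1}\cup L_k$, then Lemma \ref{lem_hyperbola} applies to $q$ and shows that $p$ has no zeros on $T_k$.
This proves \eqref{eq_descent}.

Next we cover $L_k$ by small polydiscs.
If $|x|\leq\tau\leq 1$ and $M\geq 1$ is an integer, then the binomial series gives
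$$|(1+x)^{1/M}-1|\leq 1-(1-\tau)^{1/M}\leq\tau.$$
So every number $y$ with $|y^M-1|\leq\tau$ lies within $\tau$ of an $M$-th root of unity.
Let $z\in L_k$.
Then $2\leq|z_1|\leq 4$, and $|z_1-\rho_k\lambda|\leq 4\eta_k$ for some $\lambda$ with $\lambda^{M_k}=1$.
For $j\geq 2$ we have
$$|(z_j/z_1)^m-1|\leq 2^{-m}\cdot 2\epsilon_k/\eta_k=4\eta_k\leq 1,$$
so $|z_j-\omega_jz_1|\leq 16\eta_k$ for some $\omega_j$ with $\omega_j^m=1$.
Consequently, $L_k$ is covered by the $M_km^{N-1}$ closed polydiscs of radius $20\eta_k$ centered at the points $\rho_k\lambda(1,\omega_2,\ldots,\omega_N)\in G_2$.
Arrange these polydiscs, for all $k$, into one sequence $\CPD_N(a_j,r_j)$.
Their centers approach $G_1$, and by \eqref{eq_m}
$$\sum_j r_j=\sum_{k\in\NN}20\,\eta_kM_km^{N-1}=960\,m^{N-1}2^{-m/2}\leq\tfrac12.$$

Finally, let a polynomial $p$ have no zeros on $G_2$ and on these polydiscs.
The compact sets $\lbrace|z_1|\leq 4,\ |F|\leq\epsilon_k\rbrace$ decrease to $G_2$, so $p$ has no zeros on $T_k$ for large $k$.
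By \eqref{eq_descent} and downward induction it has no zeros on $T_0$, and $T_0$ contains $\CPD_N(0,1)$.
\end{proof}

\begin{LEM}\label{lem_Z}
There exists a compact set $Z\subset\CPD_N(0,8)$ such that
\begin{enumerate}[(i)]
\item $\CPD_N(0,1)\subset h_d(Z)$,
\item $\HM^d(Z)<\infty$,
\item if $Y\subset\CC^N$, $\HM^d(Y)<\infty$ and $r>0$, then $Y\cap(b+rZ)=\varnothing$ for almost every $b\in\CC^N$.
\end{enumerate}
\end{LEM}

\begin{proof}
With $a_j$ and $r_j$ from Lemma \ref{lem_configuration}, put $S_j(z):=a_j+r_jz$ and $B:=\CPD_N(0,8)$.
Since $|a_j|\leq 4$ and $r_j\leq\frac12$, we have $S_j(B)\subset B$.
Define
$$Z_0:=B,\quad Z_{l+1}:=G_d\cup\bigcup_{j\in\NN}S_j(Z_l),\quad Z:=\bigcap_{l\in\NN}Z_l.$$
The sets $Z_l$ decrease.
They are compact, because each neighbourhood of $G_1$ contains all but finitely many of the sets $S_j(B)$.

If $h_d(Z_l)$ contains $\CPD_N(0,1)$, then $h_d(Z_{l+1})$ contains $G_2$ and, by (H2), all the polydiscs $\CPD_N(a_j,r_j)$.
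By Lemma \ref{lem_configuration} and (H1) it contains $\CPD_N(0,1)$ too.
Induction and (H3) give (i).

For a finite sequence $\alpha=(j_1,\ldots,j_l)$ write $|\alpha|:=l$, $S_\alpha:=S_{j_1}\circ\ldots\circ S_{j_l}$ and $r_\alpha:=r_{j_1}\ldots r_{j_l}$.
The empty sequence corresponds to the identity map and to the number $1$.
For every $l$ we have
\begin{equation}\label{eq_Z_l}
Z\subset Z_l=\bigcup_{|\alpha|<l}S_\alpha(G_d)\cup\bigcup_{|\alpha|=l}S_\alpha(B),\qquad\sum_{|\alpha|=l}r_\alpha\leq 2^{-l}.
\end{equation}
Hence the part of $Z$ lying outside all the sets $S_\alpha(G_d)$ has zero length, and
$$\HM^d(Z)\leq\sum_\alpha r_\alpha^d\,\HM^d(G_d)\leq 2\HM^d(G_d).$$
This is (ii).

To obtain (iii) we first show that there is a constant $C$ with
\begin{equation}\label{eq_volume}
\VOL\bigl(Z+\CPD_N(0,\delta)\bigr)\leq C\delta^{2N-2},\quad 0<\delta\leq 1.
\end{equation}
Let $z\in Z$.
Apply \eqref{eq_Z_l} with $2^{-l}<\delta$.
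Either $z\in S_\alpha(G_2)$ for some $\alpha$ with $r_\alpha\geq\delta$, or $z\in S_\beta(B)$ for some $\beta$ with $r_\beta<\delta$.
In the second case let $(\alpha,j)$ be the shortest initial part of $\beta$ with $r_\alpha r_j<\delta$.
Then $r_\alpha\geq\delta$ and $|z-S_\alpha(a_j)|\leq 8\delta$.
In both cases $z$ lies within $8\delta$ of a set $S_\alpha(G_2)$ with $r_\alpha\geq\delta$.
Such a set can be covered by $C'(r_\alpha/\delta)^2$ polydiscs of radius $\delta$, where $C'$ depends only on $G_2$.
As $\sum_\alpha r_\alpha^2\leq 2$, the set in \eqref{eq_volume} is covered by $2C'\delta^{-2}$ closed polydiscs of radius $10\delta$, and \eqref{eq_volume} follows.

Now take $0<\tau<r$ and cover $Y$ by open sets of diameters $\delta_i<\tau$ with $\sum_i\delta_i^d\leq\HM^d(Y)+1$.
By \eqref{eq_volume},
$$\VOL(Y-rZ)\leq Cr^2\sum_i\delta_i^{2N-2}\leq Cr^2\tau^{2N-2-d}\,(\HM^d(Y)+1).$$
Letting $\tau\to 0$, we see that $Y-rZ$ has measure zero.
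Every point $b$ outside this set satisfies $Y\cap(b+rZ)=\varnothing$.
\end{proof}

\begin{LEM}\label{lem_cutting}
Let $Y$ be a compact subset of an open set $U\subset\CC^N$, let $\HM^d(Y)<c<\infty$ and let $\delta>0$.
Then there is a compact set $Y'\subset U$ such that $Y\subset h_d(Y')$, $\HM^d(Y')<c$ and $Y'$ is a finite union of pairwise disjoint compact sets of diameter less than $\delta$.
\end{LEM}

\begin{proof}
In a family of parallel real hyperplanes only countably many can meet $Y$ in a set of positive $\HM^d$-measure.
So we can choose finitely many real hyperplanes, with union $H$, such that $\HM^d(Y\cap H)=0$ and every component of $\CC^N\setminus H$ meeting $Y$ has diameter less than $\delta$.
Given $\tau>0$, cover $Y\cap H$ by polydiscs $\PD_N(p_i,t_i)$, $i=1,\ldots,n$, with $p_i\in Y$ and $\sum_i t_i^d<\tau$.

Using Lemma \ref{lem_Z}, choose successively points $b_i\in\PD_N(p_i,t_i)$ so that the set $Y_i:=b_i+2t_iZ$ is disjoint from $Y\cup Y_1\cup\ldots\cup Y_{i-1}$.
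Then
$$Y_i\subset\CPD_N(p_i,17t_i),\quad \PD_N(p_i,t_i)\subset\CPD_N(b_i,2t_i)\subset h_d(Y_i).$$
Put
$$Y_0:=Y\setminus\bigcup_{i=1}^n\PD_N(p_i,t_i),\quad Y':=Y_0\cup Y_1\cup\ldots\cup Y_n.$$
We have $Y\subset h_d(Y')$ and $\HM^d(Y')\leq\HM^d(Y)+2^d\tau\HM^d(Z)$.
The compact set $Y_0$ misses $H$, so it splits into finitely many disjoint compact sets of diameter less than $\delta$.
If $\tau$ is small enough, then $Y_1,\ldots,Y_n$ lie in $U$ and have diameter less than $\delta$, and $\HM^d(Y')<c$.
\end{proof}

\begin{LEM}\label{lem_cantor}
Let $Y$ be a non-empty compact subset of an open set $U\subset\CC^N$ and let $\HM^d(Y)<c<\infty$.
Then there is a Cantor set $X\subset U$ with $Y\subset h_d(X)$ and $\HM^d(X)\leq c$.
\end{LEM}

\begin{proof}
Start with $X_0:=Y$ and $U_0:=U$.
For $k\geq 1$ let $X_k$ be the set given by Lemma \ref{lem_cutting} for $X_{k-1}$, $U_{k-1}$, $c$ and $\delta=\frac1k$.
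By Observation \ref{obs_neighbourhood}, there is an open set $U_k$ with $X_k\subset U_k\subset\subset U_{k-1}$ such that $\HM^d_{1/k}(\overline{U_k})<c$ and all components of $\overline{U_k}$ have diameter less than $\frac1k$.
The compact set $X':=\bigcap_{k\geq 1}\overline{U_k}$ is totally disconnected and $\HM^d(X')\leq c$.
By (H1) we have $Y\subset h_d(X_k)\subset h_d(\overline{U_k})$ for all $k\geq 1$, so (H3) gives $Y\subset h_d(X')$.

The isolated points $x_1,x_2,\ldots$ of $X'$ form an at most countable set.
For each $i$ add to $X'$ a Cantor set of zero length which contains $x_i$ and lies in $U\cap\PD_N(x_i,\frac1i)$.
The resulting set $X$ is compact, has no isolated points and has the same measure as $X'$.
It is totally disconnected, since a countable union of zero-dimensional compact sets is zero-dimensional.
\end{proof}

\begin{THE}\label{th_cantor}
Let $K$ be a non-empty compact subset of an open set $U\subset\CC^N$.
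\begin{enumerate}[(i)]
\item If $N\geq 2$, then $U$ contains a Cantor set of finite length whose polynomial hull contains $K$ in its interior.
\item If $N\geq 3$, then $U$ contains a Cantor set of finite area whose rational hull contains $K$ in its interior.
\end{enumerate}
\end{THE}

\begin{proof}
Take $d=1$ in (i) and $d=2$ in (ii), and let $Z$ be the set from Lemma \ref{lem_Z}.
Cover $K$ by finitely many polydiscs $\PD_N(p_i,t)$ with $\CPD_N(p_i,8t)\subset U$.
The set $Y:=\bigcup_i(p_i+tZ)$ lies in $U$, has finite $\HM^d$-measure, and $h_d(Y)$ contains every $\PD_N(p_i,t)$.
It remains to apply Lemma \ref{lem_cantor} to $Y$ and to use (H1).
\end{proof}

\begin{RM}
Lemma \ref{lem_cantor} also yields an exact constant.
Applied to a circle, it gives Cantor sets $X\subset\CC^2$ of length arbitrarily close to $2\pi$ with $\overline{\DD}\times\lbrace 0\rbrace\subset\widehat{X}$.
No compact set with this property is shorter than $2\pi$.
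Indeed, its projection to the first coordinate must meet every ray $\lbrace te^{i\theta}:t\geq 1\rbrace$, and the radial projection of $\CC\setminus\DD$ onto the unit circle does not increase length.
\end{RM}

\section{Construction of a hull containing no analytic discs}\label{sect_no_discs}

We turn to the third question from the introduction.

\begin{AS}
From now on $N=2$, points are written as $(z,w)$, and $Q$ is the open square $\lbrace z\in\CC:|\RE z|<1,\ |\IM z|<1\rbrace$.
\end{AS}

\begin{THE}\label{th_no_discs}
There exists a compact set $X\subset\CC^2$ of finite length such that $\widehat{X}\neq X$ and $\widehat{X}$ contains no analytic disc.
\end{THE}

\noindent
As in \cite{wermer82}, the hull is obtained from branched curves over $Q$ whose number of sheets doubles at each stage.
To keep the length of the boundary from doubling as well, we make the new sheets coincide over almost all of the old boundary.
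As in Section \ref{sect_cantor}, this is achieved by many poles with very small residues.
Here we spread each pole over a short segment, which will allow us to compute the hulls exactly.

\begin{DEF}
A \emph{slit} is a horizontal segment $\sigma=[b-s,b+s]$ with $b\in\CC$ and $0<s\leq 1$.
We call $\IM b$ its height.
Fix a smooth function $\chi\geq 0$ with compact support in $(-1,1)$ and with integral $1$, and put
$$\varphi_\sigma(z):=\int_{-1}^1\frac{\chi(x)\,dx}{z-b-sx},\quad z\in\CC\setminus\sigma.$$
The Cauchy integral of $\chi$ and its derivative are bounded off $[-1,1]$.
Hence there is a constant $C_0$ such that both $|\varphi_\sigma|$ and $|\varphi_\sigma'|$ are at most $C_0s^{-2}$ on $\CC\setminus\sigma$.
In particular, $\varphi_\sigma$ is Lipschitz on either side of the line containing $\sigma$, and the limits $\varphi^\pm_\sigma(z):=\lim_{y\to 0^+}\varphi_\sigma(z\pm iy)$ exist for all $z\in\CC$.

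A \emph{slit series} is a series $g=t+\sum_i c_i\varphi_{\sigma_i}$, where $t,c_i\in\CC$, the slits $\sigma_i$ have distinct heights and half-lengths $s_i$, and
$$\nu(g):=|t|+C_0\sum_i|c_i|s_i^{-2}<\infty.$$
We put $g^\pm:=t+\sum_i c_i\varphi^\pm_{\sigma_i}$.
\end{DEF}

These series converge uniformly, and at a given point at most one of their terms is discontinuous.
This gives the following.

\begin{OBS}\label{obs_series}
Let $g$ be a slit series.
The functions $g^\pm$ are bounded by $\nu(g)$ and are Lipschitz with constant $\nu(g)$ on every horizontal line.
The union of their graphs is closed.
At points outside the slits they are continuous and equal to $g$, and $g$ is holomorphic on every open set disjoint from the slits.
\end{OBS}

The next lemma is a variant of the classical construction of non-trivial series of simple fractions vanishing on a prescribed set, which originates in \cite{wolff}.

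\begin{LEM}\label{lem_wolff}
Let $A\subset\CC$ be a non-empty compact set, $a\in\CC\setminus A$ and $\delta>0$.
There exists a slit series $g$ such that
\begin{enumerate}[(i)]
\item the slits miss $A$, the point $a$ and the line $\lbrace\IM z=-1\rbrace$,
\item the slits lie within distance $\delta$ of $A$, and every neighbourhood of $A$ contains all but finitely many of them,
\item $\nu(g)<\delta$ and the total length of the slits is less than $\delta$,
\item $g=0$ on $A$ and $g(a)\neq 0$.
\end{enumerate}
\end{LEM}

\begin{proof}
Denote by $A(r)$ the closed $r$-neighbourhood of $A$, and by $C$ various constants depending only on $A$ and $\chi$.
Fix a positive number $d_0<\min\lbrace 1,\delta,\frac12\DIST(a,A)\rbrace$.
For $\kappa\in(0,\frac{1}{100})$, to be chosen later, and for $l\in\NN$ put
$$d_l:=4^{-l}d_0,\quad\tau_l:=\kappa d_l^4,\quad s_l:=\kappa^2d_l^6.$$
Let $R_l$ be the union of those closed squares of a grid of mesh $d_l/4$ which meet $A(d_l/2)$.
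Then $A(d_l/2)\subset\INT R_l$, $R_l\subset A(7d_l/8)$ and the length of $\partial R_l$ is at most $C/d_l$.
Divide the positively oriented boundary of $R_l$ into a family $\mathcal{E}_l$ of at most $C/(d_l\tau_l)$ segments of length at most $\tau_l$.
For each $e\in\mathcal{E}_l$ choose a slit $\sigma_e$ of half-length $s_l$ whose center lies within $\tau_l$ of $e$.
Do this so that the heights of all the slits, for all $l$, differ from each other and from $-1$.

Every point of $\sigma_e$ is within $3\tau_l$ of every point of $e$.
Thus $\sigma_e\subset A(d_l)\setminus A(d_{l+1})$, which gives (i) and (ii).
If $z\in A(d_{l+1})\cup\lbrace a\rbrace$, then the distances from $z$ to $e$ and to $\sigma_e$ are at least $d_l/4$ and $d_l/5$, so
\begin{equation}\label{eq_kernel}
\Bigl|\varphi_{\sigma_e}(z)-\frac{1}{z-\zeta}\Bigr|\leq\frac{60\,\tau_l}{d_l^2},\quad\zeta\in e.
\end{equation}
The total length of the slits is at most $C\sum_l s_l/(d_l\tau_l)\leq C\kappa$.

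Take $t>0$ and define recursively
$$f_0:=t,\quad f_{l+1}:=f_l+\sum_{e\in\mathcal{E}_l}c_e\varphi_{\sigma_e},\quad\text{where }c_e:=\frac{1}{2\pi i}\int_e f_l(\zeta)\,d\zeta.$$
The function $f_l$ is holomorphic near $A(d_l)$.
Put $\epsilon_l:=\|f_l\|_{A(d_l)}$.
By the Cauchy formula, the integral
$$\frac{1}{2\pi i}\int_{\partial R_l}\frac{f_l(\zeta)}{z-\zeta}\,d\zeta$$
equals $-f_l(z)$ for $z\in A(d_{l+1})$ and equals $0$ for $z=a$.
By \eqref{eq_kernel}, at these points it differs from $f_{l+1}(z)-f_l(z)$ by at most $C\epsilon_l\tau_ld_l^{-3}$.
Therefore
$$\epsilon_{l+1}\leq C\kappa d_l\epsilon_l,\quad|f_{l+1}(a)-f_l(a)|\leq C\kappa d_l\epsilon_l.$$
Fix $\kappa$ so small that $C\kappa<\min\lbrace\frac13,\delta\rbrace$ in all the above estimates.
Then $\epsilon_l\leq 3^{-l}d_0\ldots d_{l-1}\,t$.
For the series $g:=t+\sum_l\sum_{e\in\mathcal{E}_l}c_e\varphi_{\sigma_e}$ we obtain
$$\nu(g)\leq t+C\sum_{l\in\NN}\frac{\epsilon_l}{d_ls_l^2}\leq t\Bigl(1+C\kappa^{-4}\sum_{l\in\NN}d_0\ldots d_{l-1}\,d_l^{-13}\Bigr).$$
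The last sum is finite and does not depend on $t$, so (iii) holds for small $t$.
Finally, $g=\lim f_l=0$ on $A$ and $|g(a)-t|\leq t\sum_{l\geq 1}3^{-l}=t/2$.
\end{proof}

\begin{DEF}
Let $k\in\NN$, let $g_1,\ldots,g_k$ be slit series and let $a_1,\ldots,a_k$ be distinct points of $Q$.
Denote by $E_k$ the union of $\partial Q$ and of those slits of $g_1,\ldots,g_k$ which lie in $Q$.
We call this system \emph{admissible} if
\begin{enumerate}
\item[(A1)] for each $j$ we have $\nu(g_j)\leq 2^{-j}$, the slits of $g_j$ have total length at most $2^{-j}$ and none of them meets $\partial Q$,
\item[(A2)] the set $E_k$ is compact,
\item[(A3)] some open disc centered on the lower side of $Q$ meets $E_k$ only in points of that side.
\end{enumerate}
For an admissible system let $W_k$ be the set of all points $(z,w_1+\ldots+w_k)$ such that $z\in\overline{Q}$ and
$$w_j^2\in\lbrace g_j^+(z)^2(z-a_j)^3,\ g_j^-(z)^2(z-a_j)^3\rbrace,\quad j=1,\ldots,k.$$
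Put $\Omega_k:=Q\setminus E_k$ and $X_k:=W_k\cap(E_k\times\CC)$.
\end{DEF}

By Observation \ref{obs_series}, the sets $W_k$ and $X_k$ are compact.
The fibers of $W_k$ over $\overline{Q}$ are finite and non-empty.
The empty system is admissible, with $W_0=\overline{Q}\times\lbrace 0\rbrace$ and $X_0=\partial Q\times\lbrace 0\rbrace$.

\begin{LEM}\label{lem_hull}
For every admissible system, $\Omega_k$ is a dense subdomain of $Q$ and $\widehat{X_k}=W_k$.
\end{LEM}

\begin{proof}
The slits have countably many heights, so almost every horizontal cross-section of $Q$ lies in the open set $\Omega_k$.
Their total length is less than $1$, so some vertical cross-section lies there too.
It follows that $\Omega_k$ is dense and connected.

Define
$$P(z,w):=\prod\Bigl(w-\sum_{j=1}^k\pm g_j(z)(z-a_j)^{3/2}\Bigr),$$
where the product runs over all choices of signs.
This is a polynomial in $w$ and in the functions $g_j(z)^2(z-a_j)^3$.
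Hence $P$ is holomorphic on $\Omega_k\times\CC$ and continuous on $(\Omega_k\cup\partial Q)\times\CC$, and on the latter set it vanishes exactly at the points of $W_k$.
In particular, $W_k\setminus X_k$ is a bounded analytic curve with boundary in $X_k$.
By the maximum principle, $W_k$ is contained in $Y:=\widehat{X_k}$.
Since $Y\subset\overline{Q}\times\CC$, it remains to show that $Y_z\subset(W_k)_z$ for $z\in\overline{Q}$.

Let $z_0\in\partial Q$ and let $\xi$ be an outward unit normal to a side containing $z_0$.
The function $(1-\overline{\xi}(z-z_0))^{-1}$ is holomorphic near $\overline{Q}$ and peaks at $z_0$.
Finite sets are polynomially convex, so (H5) gives $Y_{z_0}=(W_k)_{z_0}$.

For $z\in\Omega_k$ put
$$u(z):=\log\max_{w\in Y_z}|P(z,w)|.$$
This function is upper semicontinuous and bounded above.
Take a closed disc $D\subset\Omega_k$ and a polynomial $q$ in one variable.
Applying (H4) to $Y\cap(D\times\CC)$ and to $P(z,w)e^{-q(z)}$, we see that $u-\RE q$ attains its maximum over $D$ on $\partial D$.
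Thus $u$ is subharmonic or identically $-\infty$.
By the previous paragraph and the compactness of $Y$, $u$ tends to $-\infty$ at every point of $\partial Q$.
By (A3), $\Omega_k$ contains an open half-disc whose diameter lies in $\partial Q$, and the two-constants theorem shows that $u=-\infty$ on this half-disc.
As $\Omega_k$ is connected, $u\equiv-\infty$.
So $Y_z=(W_k)_z$ for $z\in\Omega_k$.

We now know that $Y\setminus W_k$ lies over the slits.
Suppose that it contains a point $x=(z_0,w_0)$, and let $r>0$ be so small that $B:=\CPD_2(x,r)$ misses $W_k$.
The projection $A$ of $Y\cap B$ to the first coordinate is a compact subset of countably many horizontal lines.
Hence it has empty interior and connected complement.
By Lavrentiev's theorem, every continuous function on such a set is a uniform limit of polynomials, so (H5) is applicable at $z_0$.
By (H4), $x$ belongs to the polynomial hull of $Y\cap\partial B$, and therefore $w_0$ belongs to the polynomial hull of $(Y\cap\partial B)_{z_0}$.
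The latter set lies in the circle $\lbrace|w-w_0|=r\rbrace$, so it must be the whole circle.
This holds for all small $r$.
Consequently, $Y_{z_0}\setminus(W_k)_{z_0}$ is open.
It is also non-empty, bounded and relatively closed in the connected unbounded set $\CC\setminus(W_k)_{z_0}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_no_discs}]
Let $D_1,D_2,\ldots$ be all the open discs in $Q$ with rational centers and radii.
Say that a subset of $\CC^2$ is \emph{$k$-thin} if it contains neither the graph of a holomorphic function on $D_k$ nor a set $\lbrace z\rbrace\times D$ with $D$ an open disc of radius $\frac1k$.

We begin with the empty system, for which $\HM^1(X_0)=8$, and with a bounded neighbourhood $U_0$ of $X_0$ disjoint from the line $\lbrace z=0\rbrace$.
For $k\geq 1$ we shall choose $g_k$, $a_k$ and an open set $U_k$ so that the system remains admissible and
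\begin{enumerate}[(a)]
\item $\HM^1(X_k)<9$ and $\HM^1_{1/k}(\overline{U_k})<9$,
\item $X_k\subset U_k\subset\subset U_{k-1}$ and $U_k$ lies within distance $\frac1k$ of $X_k$,
\item the polynomial hull of $\overline{U_k}$ is $k$-thin.
\end{enumerate}
Assume that the first $k-1$ stages have been carried out.

\smallskip
\textsc{Step 1:} We choose $a_k$ and $g_k$.

\smallskip
Take $a_k\in D_k\cap\Omega_{k-1}$ different from $a_1,\ldots,a_{k-1}$, and take a small number $\delta\in(0,2^{-k})$.
Shrink the disc from (A3), keeping its center $z_*$, until its diameter is less than $\delta$.
Let $J$ be the intersection of this disc with $E_{k-1}$.
It is an open segment in the lower side of $Q$, and the set $A:=E_{k-1}\setminus J$ is compact.
Let $g_k$ be the series given by Lemma \ref{lem_wolff} for $A$, $a_k$ and $\delta$.

The new slits miss $A$ and the line containing $J$, so (A1) holds.
They accumulate only on $A$, so (A2) holds.
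For the same two reasons a small disc centered at $z_*$ meets none of them, which gives (A3).
Moreover, $a_k\in\Omega_k$ and $g_k(a_k)\neq 0$.

\smallskip
\textsc{Step 2:} We show that $\HM^1(X_k)<9$ and $X_k\subset U_{k-1}$ if $\delta$ is small.

\smallskip
On a horizontal segment $\sigma\subset\overline{Q}$, a continuous branch of $(z-a_j)^{3/2}$ is bounded by $5$ and is Lipschitz with constant $3$.
By (A1) and Observation \ref{obs_series}, the part of $W_k$ over $\sigma$ is covered by $4^k$ graphs of functions with Lipschitz constant at most $8$.
Its length is therefore at most $9\cdot 4^k\HM^1(\sigma)$.
Over $A$ the sets $X_k$ and $X_{k-1}$ coincide, since $g_k^\pm=0$ there.
The rest of $E_k$ consists of $J$ and of new slits, so
$$\HM^1(X_k)\leq\HM^1(X_{k-1})+18\cdot 4^k\delta.$$
Next, every point of $X_k$ lies within $5\delta$ of the set
$$\lbrace(z,w)\in W_{k-1}:\DIST(z,E_{k-1})\leq\delta\rbrace,$$
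and these compact sets decrease to $X_{k-1}$ as $\delta\to 0$.
Thus both assertions hold for small $\delta$.
We fix such a $\delta$ and the corresponding $g_k$.

\smallskip
\textsc{Step 3:} We choose $U_k$.

\smallskip
First we check that $W_k$ is $k$-thin.
Its fibers are finite, so only graphs have to be excluded.
Suppose that $W_k$ contains the graph of a holomorphic function $\psi$ on $D_k$.
On a small disc centered at $a_k$ the $2^{k-1}$ functions $f=\sum_{j<k}\pm g_j(z)(z-a_j)^{3/2}$ are single-valued and holomorphic, and
$$\prod_f\bigl((\psi(z)-f(z))^2-g_k(z)^2(z-a_k)^3\bigr)=0.$$
One of the factors must vanish identically.
Then the square of a holomorphic function has a zero of order three at $a_k$, which is absurd.

By (H3) and Lemma \ref{lem_hull}, the polynomial hulls of the closed $\frac1n$-neighbourhoods of $X_k$ decrease to $W_k$.
If none of them were $k$-thin, then Montel's theorem and compactness would produce a forbidden graph or a forbidden disc in $W_k$.
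So (c) holds for every sufficiently small neighbourhood $U_k$ of $X_k$.
By Step 2 and Observation \ref{obs_neighbourhood}, the same is true of (a) and (b).
This completes the induction.

\smallskip
\textsc{Step 4:} We verify that $X:=\bigcap_{k\geq 1}\overline{U_k}$ has the required properties.

\smallskip
By (a), $\HM^1(X)\leq 9$.
By (b), $X$ lies in $\overline{Q}\times\CC$, and hence so does $\widehat{X}$.
The hull of $\overline{U_k}$ contains $W_k$, so it meets the line $\lbrace z=0\rbrace$.
In view of (H3), $\widehat{X}$ meets this line too.
The set $X\subset U_0$ does not, so $\widehat{X}\neq X$.

Suppose that $(\psi_1,\psi_2):\DD\to\widehat{X}$ is a non-constant holomorphic map.
If $\psi_1$ is constant, then a fiber of $\widehat{X}$ contains a disc of radius $\frac1k$ for some $k$.
Otherwise $\psi_1$ takes values in $Q$ and is invertible near some point, so $\widehat{X}$ contains the graph of a holomorphic function on some $D_k$.
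Both cases contradict (c).
\end{proof}

\end{document}
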